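\documentclass{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{problem*}{Problem}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cat}{cat}

\title[Topological complexity of spheres with fixed points]
{Equivariant and invariant topological complexity of smooth spheres with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the equivariant and the invariant topological complexity of every smooth $\Z/p$-sphere with a fixed point in terms of the topological complexity of its fixed point set. Either invariant is at most $3$ exactly when the sphere is equivariantly homotopy equivalent to a linear one with connected fixed point set; this solves a problem of B\l{}aszczyk and Kaluba. We also calculate both invariants for all linear actions of finite groups with a fixed point. Along the way we show that, apart from homotopy spheres, the Wu manifold is the only smooth rational homology sphere of topological complexity at most $3$.
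\end{abstract}

\maketitle

\section{Introduction}

A motion planner for a mechanical system with configuration space $X$ is a rule which joins pairs of configurations by paths. Unless $X$ is contractible, no such rule is continuous on all of $X\times X$. Farber's topological complexity $TC(X)$ counts the continuous local rules that are needed \cite{Farber}. When a group $G$ acts on $X$, one can ask for rules which respect the action, or for rules which may also jump within an orbit. This leads to the equivariant topological complexity $TC_G$ of Colman and Grant \cite{CG} and to the invariant topological complexity $TC^G$ of Lubawski and Marzantowicz \cite{LM}. Both are surveyed in \cite{AC,GrantSurvey}.

Spheres were studied by B\l{}aszczyk and Kaluba \cite{BK}. They showed that both invariants are $2$ or $3$ for a linear action of a finite group on $S^n$ with fixed point set $S^k$, $k>0$. For linear and semilinear actions of $\Z/p$ they found the exact values, except for $TC^{\Z/p}$ when $k$ is odd and $n-k\in\{1,2\}$. They also constructed smooth $\Z/p$-spheres for which both invariants are large, and asked whether the condition $2\leq TC^{\Z/p}\leq 3$ characterizes the actions equivalent to linear ones. To our knowledge, the two cases and the question have remained open.

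Our main result is a formula for all smooth $\Z/p$-spheres with a fixed point. It holds, more generally, for any finite group $G$ acting smoothly and semifreely on $S^n$ with a non-empty fixed point set $F$ of dimension $k$ (Theorem~\ref{thm:formula}):
\[
TC_G(S^n)=\max\big\{TC(F),TC(S^n)\big\},\quad
TC^G(S^n)=\begin{cases}TC(F), & n-k\leq 2,\\ \max\{TC(F),3\}, & n-k\geq 3.\end{cases}
\]
In particular, the missing value in both cases above is $2$. Moreover, either invariant is at most $3$ if and only if $S^n$ is $G$-homotopy equivalent to a linear sphere with connected fixed point set (Theorem~\ref{thm:rigidity}). This answers the question of \cite{BK} in the affirmative, for the finest equivalence that these invariants can detect (Remark~\ref{rem:knots}). For linear actions we allow any finite group and any isotropy groups. If the action is effective and $k>0$, then $TC^G(S^n)=2$ precisely when $k$ is odd and $G$ is trivial, generated by a reflection, or generated by a rotation of a plane (Theorem~\ref{thm:linear}).

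It was noted in \cite{BK} that the difficulty in the question lies with simply connected $\bmod\ p$ homology spheres of Lusternik--Schnirelmann category $3$. Pave\v{s}i\'c \cite{Pavesic} later determined the possible cohomology rings of closed orientable manifolds with $TC\leq 3$. This left the Wu manifold $SU(3)/SO(3)$ and its higher-dimensional analogues undecided. We show that the Wu manifold has topological complexity $3$ and that none of its analogues does (Theorem~\ref{thm:QHS}). The Wu manifold is then ruled out as a fixed point set by a characteristic class.

Section~\ref{sec:prelim} collects definitions and known bounds. Linear spheres are treated in Section~\ref{sec:linear} and general smooth actions in Section~\ref{sec:smooth}, which ends with an open problem. The appendix contains the result on rational homology spheres. It involves no group actions and is independent of Sections~\ref{sec:linear} and~\ref{sec:smooth}.\medskip

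\noindent\textbf{Notation.} As in \cite{BK}, all invariants are non-reduced, so a point has $TC=1$. The letter $p$ denotes a prime. An action is \textit{semifree} if it is free outside the fixed point set; every action of $\Z/p$ is semifree. We write $G_x$ for the isotropy group of $x$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sectional category}

Let $\Gamma$ be a compact group and $f\colon A\to Z$ a $\Gamma$-map. Then $\secat_\Gamma(f)$ is the least $r$ such that $Z$ is covered by $r$ invariant open sets, over each of which $f$ has a section up to $\Gamma$-homotopy. When $f$ is an inclusion, such a set is said to be \textit{$\Gamma$-compressible} into $A$. We use the following equivariant form of a theorem of Schwarz \cite{Schwarz}.

\begin{proposition}[{\cite[Proposition 3.4]{GrantSym}}]\label{prop:join}
Let $\Gamma$ be finite. A $\Gamma$-fibration over a paracompact base has $\secat_\Gamma\leq r$ if and only if its $r$-fold fibrewise join has a $\Gamma$-section.
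\end{proposition}

\subsection{Topological complexity}

The number $TC(X)$ is the non-equivariant sectional category of the diagonal $\Delta\colon X\to X\times X$. It is infinite if $X$ is not path-connected, and it is at least $\cat(X)$. For $n\geq1$, $TC(S^n)$ equals $2$ if $n$ is odd and $3$ if $n$ is even \cite{Farber}.

Let $h^*$ be a multiplicative cohomology theory, not necessarily commutative. Elements of the kernel of $\Delta^*\colon h^*(X\times X)\to h^*(X)$ are called \textit{zero-divisors}. If a product of $r$ zero-divisors is non-zero, then $TC(X)>r$. Indeed, a zero-divisor vanishes on any set compressible into the diagonal, so it lifts to a class relative to that set, and a product of classes relative to the members of an open cover is zero.

\subsection{The invariants $TC_G$ and $TC^G$}

For a $G$-space $X$ put
\[ \daleth(X)=\{(x,gx)\mid x\in X,\ g\in G\}\subseteq X\times X. \]
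Let $G$ act on $X\times X$ diagonally, and let $G\times G$ act factorwise. By \cite[Lemmas 3.5 and 3.8]{LM} we may take as definitions
\[ TC_G(X)=\secat_G(\Delta),\qquad TC^G(X)=\secat_{G\times G}\big(\daleth(X)\hookrightarrow X\times X\big). \]
Both are $G$-homotopy invariants \cite{CG,LM}. Restricting compressions to fixed point sets gives the known bounds
\begin{equation}\label{eq:lower}
TC(X^H)\leq TC_G(X)\ \text{ for $H\subseteq G$},\qquad TC(X^G)\leq TC^G(X),
\end{equation}
whenever the fixed point sets are non-empty.

\section{Linear spheres}\label{sec:linear}

In this section $V=V^G\oplus W$ is an orthogonal representation of $G$, its unit sphere is $X=S^n$, and $F=X^G=S^k$. If $k=0$, both invariants are infinite by \eqref{eq:lower}, so we assume that $k\geq1$. We need the upper bound of \cite[Theorem 3.2]{BK} in the following form.

\begin{lemma}\label{lem:three}
The space $X\times X$ is covered by three open sets which are $(G\times G)$-compressible into $\Delta(F)$. Hence $TC_G(X)$ and $TC^G(X)$ belong to $\{2,3\}$.
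\end{lemma}

\begin{proof}
Fix $e\in F$ and take the sets $(X-\{-e\})^2$, $(X-\{e\})^2$ and
\[ \{(x,y)\mid \langle x,e\rangle\langle y,e\rangle<0\}. \]
Each of their components contracts equivariantly along great circles to one of the points $(\pm e,\pm e)$. These points are joined to $(e,e)$ by paths in $F\times F$. The lower bound $2$ comes from \eqref{eq:lower}.
\end{proof}

\subsection{Cyclic groups}

The next result settles the two cases omitted from \cite[Theorem 3.6]{BK}. For a reflection, the set $U$ below was already used in \cite[Example 4.2]{LM}, but the motion planner proposed there is not well defined \cite[Remark 3.7]{BK}.

\begin{proposition}\label{prop:two}
Let $k$ be odd. Suppose that either:
\begin{enumerate}
\item $G$ is compact and transitive on the unit sphere of $W$ (for instance, $W=\R$ and $G=\{\pm1\}$), or
\item $W=\C$ and $G$ is the group of $q$-th roots of unity, $q\geq2$.
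\end{enumerate}
Then $TC^G(X)=2$.
\end{proposition}

\begin{proof}
Write $x=(a,s)$ and $y=(c,t)$ with $a,c\in V^G$ and $s,t\in W$. We first define a function $\rho\geq0$ on $X\times X$ and a function $\theta$ on the set $\{\rho>0\}$. In case (1) put $\rho=|s||t|$ and $\theta=0$. In case (2) let $\rho$ be the distance from $(s\bar t)^q$ to the ray $(-\infty,0]$, and let $q\theta\in(-\pi,\pi)$ be the argument of $(s\bar t)^q$. Set
\[ \sigma=\rho|t|e^{-i\theta/2},\qquad \sigma'=\rho|s|e^{i\theta/2} \]
where $\rho>0$, and $\sigma=\sigma'=0$ elsewhere. These functions are continuous and $(G\times G)$-invariant. They have positive real parts wherever $\rho>0$.

Let $B=\{c=-a,\ \rho=0\}$ and $U=X\times X-B$. For $\tau\in[0,1]$ consider the vectors
\[ x_\tau=\big(a+\tau c,\,(1-\tau+\tau\sigma)s\big),\qquad y_\tau=\big(c+\tau a,\,(1-\tau+\tau\sigma')t\big). \]
Suppose that $x_\tau=0$. If $s=0$, then $\rho=0$ and $|a|=1$, which forces $\tau=1$ and $c=-a$. If $s\neq0$, then $\tau=1$ and $\sigma=0$, so again $\rho=0$ and $c=-a$. Thus $x_\tau$ does not vanish on $U$, and similarly neither does $y_\tau$.

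The vectors $x_1=(a+c,\sigma s)$ and $y_1=(a+c,\sigma' t)$ satisfy $|\sigma s|=|\sigma't|$. In case (1) they therefore lie in one orbit. The same is true in case (2), because for $\rho>0$ the $q$-th power of
\[ \sigma s\cdot\overline{\sigma't}=\rho^2|s||t|\,e^{-i\theta}s\bar t \]
is a positive real number. Hence $(x_\tau/|x_\tau|,\,y_\tau/|y_\tau|)$ is a $(G\times G)$-compression of $U$ into $\daleth(X)$.

Since $k$ is odd, $V^G$ has an orthogonal complex structure. Define $G$-isometries $\varphi_\tau$ of $X$ by $\varphi_\tau(a,s)=(e^{i\pi\tau}a,s)$ in case (1) and by $\varphi_\tau(a,s)=(e^{i\pi\tau}a,e^{i\pi\tau/q}s)$ in case (2). The open set $U'=(1\times\varphi_1)(U)$ is carried to $U$ by the homotopy $1\times\varphi_{-\tau}$, so it is compressible into $\daleth(X)$ as well.

It remains to see that $B\subseteq U'$. Suppose that a point of $B$ is sent into $B$ by $1\times\varphi_{-1}$. Then $a=c=0$, so $|s|=|t|=1$. In case (1) this contradicts $\rho=0$. In case (2) it gives $(s\bar t)^q=-1$. But $1\times\varphi_{-1}$ changes the sign of $(s\bar t)^q$, so the image has $\rho>0$, which is again a contradiction.
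\end{proof}

\subsection{Arbitrary finite groups}

From now on $G$ is finite. Since the invariants depend only on the image of $G$ in $O(V)$, we assume that the action is effective. Let $X_s$ be the set of points with non-trivial isotropy group, and let $X_f=X-X_s$.

The lower bound in \cite{BK} comes from the orbit space $X/G$, which for a general group may be a disc or an odd-dimensional sphere. We use Borel cohomology $H^*_K$ with twisted coefficients instead.

\begin{lemma}\label{lem:obstruction}
Let $H=G_{x_0}$ for some $x_0\in X$, and let $K\subseteq G$ be a subgroup which leaves some component of $X_f$ invariant. Let $M$ be a finite $\Fp[K]$-module. Suppose that:
\begin{enumerate}
\item some non-zero class $b\in H^1(K;M)$ restricts to zero on $K\cap gHg^{-1}$ for every $g\in G$, and
\item either $H\neq1$ or $H_1(X_f;\Fp)=0$.
\end{enumerate}
Then $TC^G(X)=3$.
\end{lemma}

\begin{proof}
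Put $Z=X^H\times X$, $Z_s=X^H\times X_s$ and $A=\daleth(X)\cap Z$. Let $G$ act on $Z$ through the second factor only. We construct classes $\xi$ on $Z$ and $\eta$ on $(Z,Z_s)$ which vanish on $A$ and on $(A,A\cap Z_s)$, respectively, and have a non-zero product.

Let $\mu$ generate $H^d(X^H;\Fp)$, where $d=\dim X^H\geq1$, and set
\[ \xi=b\cdot\mathrm{pr}_1^*\mu\in H^{d+1}_K(Z;M). \]
The class $\mu$ comes from the pair $(X^H,X^H-\{x_0\})$. All points of a small open disc $D\subseteq X^H$ around $x_0$ have isotropy group $H$, so the part of $A$ over $D$ is $K$-homeomorphic to $D\times G/H$. By excision, $\xi|_A$ is the image of a class in
\[ H^{d+1}_K\big((D,D-\{x_0\})\times G/H;M\big)\cong H^1_K(G/H;M)\cong\prod_{KgH}H^1(K\cap gHg^{-1};M). \]
Up to sign, the components of this class are the restrictions of $b$. Thus $\xi|_A=0$.

The fundamental group of some component of the manifold $X_f/K$ maps onto $K$. Inflation is injective in degree one, so $b$ pulls back to a non-zero class in $H^1(X_f/K;M)$. Let $M'$ be the dual of $M$, twisted by the orientation character. By Poincar\'e duality there is a class
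\[ \eta'\in H^{n-1}_c(X_f/K;M')=H^{n-1}_K(X,X_s;M') \]
with $b\eta'\neq0$. Put $\eta=\mathrm{pr}_2^*\eta'\in H^{n-1}_K(Z,Z_s;M')$. As $K$ acts trivially on the first factor of $Z$, the K\"unneth formula gives
\[ \xi\eta=\pm\,\mu\times b\eta'\neq0\quad\text{in } H^{d+n}_K(Z,Z_s;M\otimes M'). \]

The group $H^{n-1}_K(A,A\cap Z_s;M')$ is zero. If $H\neq1$, this is because $A\subseteq Z_s$. If $H=1$, then $A-Z_s\cong X_f\times G$, with $K$ acting only on $G$. The group is then a sum of copies of $H^{n-1}_c(X_f;\Fp)\cong H_1(X_f;\Fp)=0$.

Now suppose that $TC^G(X)\leq2$. Passing to $(H\times1)$-fixed points, we get a cover of $Z$ by two open sets $U_1,U_2$ which are $G$-compressible into $A$. The compressions preserve $Z_s$, as they are equivariant. Choose a $G$-CW structure on $Z$ with $Z_s$ a subcomplex, so fine that every closed cell lies in $U_1$ or in $U_2$. Let $C_j$ be the union of the closed cells contained in $U_j$.

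Then $\xi$ vanishes on $C_1$, so it lifts to $(Z,C_1)$. Likewise $\eta$ vanishes on $(C_2,C_2\cap Z_s)$, so by excision it lifts to $(Z,C_2\cup Z_s)$. The product $\xi\eta$ therefore lifts to the pair $(Z,Z)$ and is zero. This is a contradiction, and Lemma~\ref{lem:three} finishes the proof.
\end{proof}

\begin{thm}\label{thm:linear}
Let a finite group $G$ act effectively and linearly on $S^n$ with fixed point set $S^k$, $k\geq1$. If $k$ is odd, $n-k\leq2$ and the action is semifree, then $TC^G(S^n)=2$. In all other cases $TC^G(S^n)=3$.
\end{thm}

\begin{proof}
The action is semifree with $\dim W=n-k\leq2$ exactly when $G$ is trivial, generated by a reflection, or generated by a rotation of a plane. For these groups and odd $k$, apply Proposition~\ref{prop:two} or the value of $TC(S^n)$. For even $k$, apply \eqref{eq:lower}. Assume now that $G$ is none of these groups, so that $\dim W\geq2$. Let $R$ be the normal subgroup generated by all reflections in $G$. We use standard facts on reflection groups from \cite[\S\S1.8, 1.12]{Humphreys}.

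\textit{Case 1: $R=1$ and the action is semifree.} Then $\dim W\geq3$, and $X_f\simeq S(W)$ is simply connected. Apply Lemma~\ref{lem:obstruction} with $H=1$, with $K$ of prime order $p$, and with $b$ a generator of $H^1(K;\Fp)$.

\textit{Case 2: $R=1$ and the action is not semifree.} The set $X_s$ has codimension at least $2$, so $X_f$ is connected. Choose an isotropy group $H$ with $1\neq H\neq G$ and a prime $p$ dividing $[G:H]$. Take $K=G$, and let $b\in H^1(G;M)$ be the class of the extension
\[ 0\longrightarrow M\longrightarrow\Fp[G/H]\longrightarrow\Fp\longrightarrow0 \]
defined by the augmentation. Every $G$-invariant element of $\Fp[G/H]$ has augmentation zero, so $b\neq0$. The coset $gH$ splits the extension over $gHg^{-1}$. Thus Lemma~\ref{lem:obstruction} applies.

\textit{Case 3: $1\neq R\neq G$.} The group $G$ permutes the chambers of $R$, and $R$ does so simply transitively. Hence the stabilizer of a chamber $C$ is non-trivial and meets $R$ trivially. Let $K$ be a subgroup of prime order $p$ in this stabilizer. The set $C\cap X_f$ is obtained from the connected manifold $C\cap X$ by removing a subset of codimension at least $2$. It is therefore a $K$-invariant component of $X_f$.

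Let $H$ be generated by a reflection; it is the isotropy group of a generic point of the mirror. Since $K\cap gHg^{-1}\subseteq K\cap R=1$, Lemma~\ref{lem:obstruction} applies with $b$ a generator of $H^1(K;\Fp)$.

\textit{Case 4: $R=G$.} A closed chamber in $W$ is a simplicial cone which meets each orbit exactly once. Choose unit vectors $v_1,v_2$ on two of its edges, and let $H_j$ be the isotropy group of $v_j$. Then $W^{H_j}=\R v_j$, so $X^{H_j}$ is a sphere of dimension $k+1$.

Suppose that $a+sv_1$ and $c+tv_2$ lie in one orbit, where $a,c\in V^G$ and $s,t\in\R$. Then $a=c$ and $|s|=|t|$. Since $v_1\notin Gv_2$, we must have $t=-s$. So $\daleth(X)\cap(X^{H_1}\times X^{H_2})$ lies in the graph of the homeomorphism $a+sv_1\mapsto a-sv_2$. Passing to $(H_1\times H_2)$-fixed points gives $TC^G(X)\geq TC(S^{k+1})$. Also $TC^G(X)\geq TC(S^k)$, and one of these two bounds equals $3$.
\end{proof}

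For $TC_G$ no new idea is needed: the argument of \cite[Proposition 3.4]{BK} extends to all finite groups.

\begin{proposition}\label{prop:linearETC}
In the situation of Theorem~\ref{thm:linear}, $TC_G(S^n)=2$ if $(S^n)^H$ is odd-dimensional for every subgroup $H\subseteq G$, and $TC_G(S^n)=3$ otherwise.
\end{proposition}

\begin{proof}
The second assertion follows from \eqref{eq:lower} and Lemma~\ref{lem:three}. Suppose that all $X^H$ are odd-dimensional spheres. They are then connected and have Euler characteristic zero, so the equivariant Euler characteristic of $X$ vanishes. Moreover, every proper inclusion between them has codimension at least $2$. By a theorem of L\"uck and Rosenberg (see \cite[Theorem A.1]{BK}), these conditions give an equivariant unit vector field $v$ on $X$.

On $\{y\neq-x\}$ use the shortest arc from $x$ to $y$. On $\{y\neq x\}$ use the shortest arc from $x$ to $-y$, followed by the half circle from $-y$ through $v(y)$ to $y$. Both rules are equivariant.
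\end{proof}

\section{Smooth spheres}\label{sec:smooth}

In this section a finite group $G$ acts smoothly on $X=S^n$, and $F=X^G$ is non-empty. Smooth $G$-manifolds are $G$-CW complexes \cite{Illman}.

Fix a point of $F$, with tangent representation $T$, and an invariant disc $D(T)\subseteq X$ around it. Let $\tilde X$ be the complement of the interior of this disc; it is contractible. The quotient $L=X/\tilde X$ is the linear sphere $S(T\oplus\R)$. We write $c\colon X\to L$ for the quotient map and $\infty$ for the point $c(\tilde X)$. The map $c$ is equivariant, and it is an ordinary homotopy equivalence.

\subsection{Small values}

\begin{lemma}\label{lem:fixed}
Let $P$ be a $p$-subgroup of $G$. If $TC(X^P)\leq3$, then $X^P$ is a homotopy sphere of positive dimension.
\end{lemma}

\begin{proof}
By Smith theory $X^P$ is a closed manifold with the $\bmod\ p$ homology of a sphere. It is connected, since $TC(X^P)$ is finite. It is therefore a rational homology sphere of positive dimension. By Theorem~\ref{thm:QHS} we only have to exclude the Wu manifold, which has $H_2=\Z/2$, $H^2(-;\Z)=0$ and $w_2\neq0$.

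For $p=2$ the first property suffices. For odd $p$, every non-trivial irreducible real representation of $P$ is of complex type, so the normal bundle $\nu$ of $X^P$ has a complex structure. The tangent bundle of $S^n$ is stably trivial. Hence $w_2(X^P)=w_2(\nu)$ is the reduction of the integral class $c_1(\nu)$, which is impossible for the Wu manifold.
\end{proof}

\begin{thm}\label{thm:rigidity}
Let a finite group $G$ act smoothly and semifreely on $S^n$ with a non-empty fixed point set $F$. The following are equivalent:
\begin{enumerate}
\item $TC^G(S^n)\leq3$,
\item $TC_G(S^n)\leq3$,
\item $F$ is a homotopy sphere of positive dimension,
\item $S^n$ is $G$-homotopy equivalent to a linear sphere with connected fixed point set.
\end{enumerate}
If $G$ is a $p$-group, then $(2)$ and $(4)$ are equivalent without semifreeness.
\end{thm}

\begin{proof}
Lemma~\ref{lem:three} shows that (4) implies (1) and (2). Each of (1) and (2) gives $TC(F)\leq3$ by \eqref{eq:lower}. For a semifree action $F=X^P$ for any non-trivial subgroup $P$, so (3) follows from Lemma~\ref{lem:fixed}.

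Suppose that all $X^H$ are homotopy spheres of positive dimension. This holds under (3). By \eqref{eq:lower} and Lemma~\ref{lem:fixed}, it also holds under (2) for any action of a $p$-group. Each map $c^H\colon X^H\to L^H$ collapses the complement of a disc, so it has degree one and is a homotopy equivalence. By the equivariant Whitehead theorem \cite{Bredon}, $c$ is a $G$-homotopy equivalence.
\end{proof}

\begin{remark}\label{rem:knots}
Homotopy equivalence in (4) cannot be replaced by homeomorphism. Giffen \cite{Giffen} constructed smooth $\Z/p$-actions on $S^n$, for $p$ odd and $n\geq4$, which fix a knotted $S^{n-2}$. They satisfy (1)--(4), but are not conjugate to linear actions. Note also that (3) places no condition on $S^n-F$, unlike the definition of semilinearity used in \cite[Proposition 4.1]{BK}.
\end{remark}

\subsection{Exact values}

To deal with the remaining actions we lift motion planners from $L$ to $X$. This takes two lemmas.

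\begin{lemma}\label{lem:compare}
Let $\Gamma$ be a finite group, and let
\[
\begin{CD}
A @>>> A'\\
@V{f}VV @VV{f'}V\\
Z @>{u}>> Z'
\end{CD}
\]
be a commutative square of $\Gamma$-maps between $\Gamma$-CW complexes, with $Z$ finite. For $z\in Z$ let $\Phi_z$ be the homotopy fibre of $f^{\Gamma_z}$ over $z$, and let $\Phi'_z$ be that of $(f')^{\Gamma_z}$ over $u(z)$. Suppose that:
\begin{enumerate}
\item $\secat(f^\Gamma)\leq r$ and $\secat_\Gamma(f')\leq r$,
\item for $z\in Z^\Gamma$, the $r$-fold join of $\Phi'_z$ is $(\dim Z^\Gamma)$-connected,
\item for $z\notin Z^\Gamma$, the map $\Phi_z\to\Phi'_z$ is a homotopy equivalence.
\end{enumerate}
Then $\secat_\Gamma(f)\leq r$.
\end{lemma}

\begin{proof}
Replace $f$ and $f'$ by their mapping path fibrations. Let $J\to Z$ be the $r$-fold fibrewise join of the first. Let $J'\to Z$ be the pullback along $u$ of the $r$-fold fibrewise join of the second. The square gives a $\Gamma$-map $v\colon J\to J'$ over $Z$. On the $\Gamma_z$-fixed points of the fibres over $z$, it is the $r$-fold join of $\Phi_z\to\Phi'_z$.

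By (1) and Proposition~\ref{prop:join}, there are a section $s$ of $J^\Gamma\to Z^\Gamma$ and a $\Gamma$-section $s'$ of $J'$. By (2), $vs$ is vertically homotopic to $s'|_{Z^\Gamma}$ in $(J')^\Gamma$.

We extend $s$, together with this homotopy, over the remaining cells $\Gamma/K\times D^m$ in order of dimension. For one cell this is a non-equivariant problem about the pullbacks of $J^K$ and $(J')^K$ to $D^m$. By (3), $v$ is a fibre homotopy equivalence between these two fibrations, so both extensions exist. We obtain a $\Gamma$-section of $J$, and Proposition~\ref{prop:join} applies.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $\Gamma$ be a finite group and $Y$ a finite connected complex with the trivial action. Let $D$ be a simply connected $\Gamma$-CW complex whose homotopy groups are finite of order prime to $|\Gamma|$. If a map $\iota\colon Y\to D^\Gamma$ is null-homotopic in $D$, then it extends to a $\Gamma$-map from the join $Y*E\Gamma$ to $D$.
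\end{lemma}

\begin{proof}
Choose base points so that $\iota$ is based. Let $Q$ be the component of the constant map in the space of based maps $Y\to D$. It is a $\Gamma$-space, and $\iota$ and the constant map are fixed points of it. The skeleta of $Y$ filter $\pi_j(Q)=[\Sigma^jY,D]$, $j\geq1$, with quotients that are subquotients of finite products of homotopy groups of $D$. So $\pi_j(Q)$ is a finite solvable group of order prime to $|\Gamma|$.

The two fixed points give two sections of $E\Gamma\times_\Gamma Q\to B\Gamma$. By the Schur--Zassenhaus theorem, the resulting splittings of fundamental groups are conjugate by an element of $\pi_1(Q)$. Hence the sections are vertically homotopic over the $1$-skeleton. The further obstructions lie in the groups $H^j(\Gamma;\pi_j(Q))$, $j\geq2$, which vanish.

The resulting vertical homotopy is adjoint to a $\Gamma$-map $Y\times E\Gamma\times[0,1]\to D$. This map is given by $\iota$ at one end and is constant at the other, so it factors through $Y*E\Gamma$.
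\end{proof}

\begin{thm}\label{thm:formula}
Let a finite group $G$ act smoothly and semifreely on $S^n$ with a non-empty fixed point set $F$ of dimension $k$. Then
\begin{align*}
TC_G(S^n)&=\max\big\{TC(F),TC(S^n)\big\},\\
TC^G(S^n)&=\begin{cases}TC(F), & n-k\leq 2,\\ \max\{TC(F),3\}, & n-k\geq 3.\end{cases}
\end{align*}
\end{thm}

\begin{proof}
We may assume that the action is non-trivial. If $F$ is disconnected, all terms are infinite. If $TC(F)\leq3$, then $c$ is a $G$-homotopy equivalence by Lemma~\ref{lem:fixed} and the proof of Theorem~\ref{thm:rigidity}. The formulas then follow from Theorem~\ref{thm:linear} and Proposition~\ref{prop:linearETC}.

So let $F$ be connected and $r=TC(F)\geq4$. In view of \eqref{eq:lower}, we have to show that both invariants are at most $r$. We apply Lemma~\ref{lem:compare} twice, with $u=c\times c\colon X\times X\to L\times L$. Both times $f^\Gamma$ will be the diagonal of $F$, $(f')^\Gamma$ will be the diagonal of $L^G=S^k$, and Lemma~\ref{lem:three} will give $\secat_\Gamma(f')\leq3$. Thus (1) will hold. So will (2), because the $r$-fold join of $\Omega S^k$ is $(rk-2)$-connected and $rk-2\geq2k$. Only (3) will need checking.

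For $TC_G$, take $\Gamma=G$, and let $f$ and $f'$ be the diagonals of $X$ and $L$. Outside $F\times F$ the isotropy groups are trivial, and (3) holds because $c$ is a homotopy equivalence.

For $TC^G$, take $\Gamma=G\times G$ and put $\tilde F=F\cap\tilde X$. By Smith theory $F$ is a $\bmod\ p$ homology sphere for every $p$ dividing $|G|$. So $\tilde F$, which is $F$ with an open disc removed, has finite reduced homology of order prime to $|G|$.

The $\Gamma$-space $D=\daleth(\tilde X)$ is a union of $|G|$ copies of the contractible space $\tilde X$, glued along $\tilde F$. It is therefore homotopy equivalent to a wedge of copies of $\Sigma\tilde F$. In particular it is simply connected, and by Serre's theorem its homotopy groups are finite of order prime to $|G|$. The diagonal map $\tilde F\to D^\Gamma$ is null-homotopic in $D$, since it factors through $\Delta(\tilde X)$. By Lemma~\ref{lem:coprime} it extends to a $\Gamma$-map $j\colon\tilde F*E\Gamma\to D$.

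Now set
\[ A=F\cup_{\tilde F}(\tilde F*E\Gamma),\qquad A'=F/\tilde F=S^k, \]
where $\Gamma$ acts trivially on $F$ and on $A'$. Let $A\to A'$ collapse the contractible subcomplex $\tilde F*E\Gamma$; this is an ordinary homotopy equivalence. Define $f\colon A\to X\times X$ to be the diagonal on $F$ and $j$ on $\tilde F*E\Gamma$. Let $f'\colon S^k\to L\times L$ be the diagonal. The square commutes, because $u(D)=\{(\infty,\infty)\}$. Note that $A^K=F$ for every non-trivial subgroup $K\subseteq\Gamma$.

We check (3) at a point $z=(x,y)\notin F\times F$. If neither $x$ nor $y$ is in $F$, then $\Gamma_z=1$, and both horizontal maps of the square are homotopy equivalences. If $x\in F$ and $y\notin F$, then $\Gamma_z=G\times1$, and the vertical maps on $\Gamma_z$-fixed points are the graphs of inclusions
\[ F\longrightarrow F\times X,\qquad S^k\longrightarrow S^k\times L. \]
Concatenation of paths identifies their homotopy fibres, up to homotopy, with the spaces of paths from $x$ to $y$ in $X$ and from $c(x)$ to $c(y)$ in $L$. The map between these spaces is induced by $c$, so it is a homotopy equivalence. The case $x\notin F$, $y\in F$ is symmetric.

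Hence $\secat_\Gamma(f)\leq r$. As $f$ takes values in $\daleth(X)$, we conclude that $TC^G(X)\leq r$.
\end{proof}

For the spheres constructed in \cite[Example 4.3 and Proposition 4.5]{BK}, both invariants thus equal the topological complexity of the fixed homology sphere.

We have not treated actions without fixed points. For free linear actions $TC^G(X)=TC(X/G)$ by \cite[Theorem 3.10]{LM}, so that case includes the topological complexity of all real projective spaces and lens spaces. Groups of positive dimension look more accessible, although Proposition~\ref{prop:two}(1) shows that they give the value $2$ in every codimension.

\begin{problem*}
Determine the representations $V$ of compact Lie groups $G$, with $V^G\neq0$, for which $TC^G(S(V))=2$.
\end{problem*}

\appendix

\section{Rational homology spheres of small topological complexity}

By Barden's classification \cite{Barden}, the Wu manifold $SU(3)/SO(3)$ is the only closed simply connected smooth $5$-manifold with $H_2=\Z/2$, and it is not spin.

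\begin{thm}\label{thm:QHS}
Let $M$ be a closed smooth $d$-manifold, $d\geq1$, with the rational homology of $S^d$. Then $TC(M)\leq3$ if and only if $M$ is a homotopy sphere or the Wu manifold.
\end{thm}

The first of the three steps is essentially due to Pave\v{s}i\'c \cite[Theorem 2.2]{Pavesic}. We include a proof because we also need the exact order of the homology group.

\begin{lemma}\label{lem:Wulike}
Let $M$ be as in Theorem~\ref{thm:QHS}, with $TC(M)\leq3$, and not a homotopy sphere. Then $d=2i+1$ for some $i\geq2$, $M$ is $(i-1)$-connected, and $H_i(M)=\Z/2$.
\end{lemma}

\begin{proof}
Clearly $d\geq3$. A closed manifold of dimension at least $3$ with $\cat\leq3$ has a free fundamental group \cite[Theorem 1.1]{DKR}. As $H_1(M)$ is finite, $M$ is simply connected.

Take coefficients in a ring $\Z/m$ over which the cohomology of $M$ is free, and write $\bar u=u\times1-1\times u$. Let $x,y,z$ be classes of degrees strictly between $0$ and $d$, such that $\omega=xy$ generates $H^d$. The product $\bar x\bar y\bar z$ is zero, since $TC(M)\leq3$. Its terms with first factor of degree $d$ give
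\begin{equation}\label{eq:triple}
\omega\times z+\delta_y(-1)^{|y||z|}\,xz\times y+\delta_x(-1)^{|x|(|y|+|z|)}\,yz\times x=0.
\end{equation}
Here $\delta_u$ is $1$ if $|u|=|z|$ and $0$ otherwise.

Suppose that $H_i(M)\neq0$ with $0<i<d$. This group is finite, so $2\leq i\leq d-2$. Let $m$ be a prime dividing its order. Then $H^i(M;\Z/m)$ and $H^{i+1}(M;\Z/m)$ are both non-zero. Choose a non-zero $x$ of degree $i$, and choose $y$ by Poincar\'e duality.

For a non-zero $z$ of degree $i+1$, equation \eqref{eq:triple} forces $|y|=i+1$. So $d=2i+1$, and $H_i(M)$ is the only non-zero homology group in degrees between $0$ and $d$. For $z$ of degree $i$, equation \eqref{eq:triple} shows that $z$ is a multiple of $x$. This holds for every prime dividing the order of $H_i(M)$, so that group is cyclic.

Finally, let $m$ be the order of $H_i(M)$. Then $H^i(M;\Z/m)$ and $H^{i+1}(M;\Z/m)$ are free of rank one, and the product of their generators generates $H^d$. Let $x=z$ be the generator of even degree and $y$ the other one. Equation \eqref{eq:triple} reads $2\,\omega\times x=0$, so $m=2$.
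\end{proof}

For such a manifold all products of three zero-divisors in $\bmod\ 2$ cohomology vanish. We turn to $\bmod\ 2$ complex $K$-theory $h^*=KU^*(-;\Z/2)$, graded by $\Z/2$, and exploit its failure to be commutative. Let $\beta$ be the Bockstein of $h^*$, so that $\beta^2=0$. The theory $h^*$ has an associative unital product with
\begin{equation}\label{eq:AT}
uv+vu=\beta(u)\beta(v).
\end{equation}
This goes back to Araki and Toda \cite{AT}; see also \cite[Theorem 2.13 and Section 3]{Strickland}. The coefficient ring is the field $\mathbb F_2$, so the K\"unneth formula holds.

\begin{lemma}\label{lem:K}
Let $M$ be a closed $(i-1)$-connected spin manifold of dimension $d=2i+1$, where $i\geq2$ and $H_i(M)=\Z/2$. Then $TC(M)\geq4$.
\end{lemma}

\begin{proof}
Up to homotopy $M=P\cup e^d$, where $P=S^i\cup_2e^{i+1}$. The $E_2$-term of the Atiyah--Hirzebruch spectral sequence for $h^*(M)$ has a basis $1,x_0,y_0,x_0y_0$ in filtrations $0,i,i+1,d$. Let $\omega\in h^d(M)$ be the pullback of the generator under the collapse map $M\to S^d$. A spin manifold is $KU$-orientable, so $\omega\neq0$. Thus $x_0y_0$ is not hit by a differential. No other differential is possible, and the spectral sequence collapses.

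Choose a reduced class $x\in h^i(M)$ representing $x_0$, and put $y=\beta x$. We have $\widetilde{KU}{}^i(P)=0$ and $\widetilde{KU}{}^{i+1}(P)=\Z/2$, so $\beta\colon\tilde h^i(P)\to\tilde h^{i+1}(P)$ is an isomorphism. Hence $y$ is non-zero on $P$. It vanishes on $S^i$ by parity, so it represents $y_0$.

The spectral sequence is multiplicative, which gives $xy=\omega$. The class $x^2$ has filtration at least $2i>i+1$, so it is a multiple of $\omega$. It has even degree while $\omega$ has odd degree, so $x^2=0$.

Let subscripts $1$ and $2$ denote pullbacks along the two projections $M\times M\to M$. Consider the zero-divisor $\zeta=x_1+x_2$. By \eqref{eq:AT},
\[ \zeta^2=x_1x_2+x_2x_1=y_1y_2. \]
Since $\beta y=0$, the class $y_1$ is central. Therefore
\[ \zeta^3=(x_1+x_2)\,y_1y_2=\omega_1y_2+y_1\omega_2. \]
The classes $y$ and $\omega$ are linearly independent, so $\zeta^3\neq0$ by the K\"unneth formula.
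\end{proof}

The last step uses the matrix logarithm, as in the calculations of $\cat(SU(n))$ by Singhof \cite{Singhof} and of $\cat(SU(n)/SO(n))$ by Mimura and Sugata \cite{MS}.

\begin{lemma}\label{lem:Wu}
The Wu manifold has topological complexity $3$.
\end{lemma}

\begin{proof}
Identify the Wu manifold with $M=\{A\in SU(3)\mid A^T=A\}$, on which $SU(3)$ acts transitively by $A\mapsto gAg^T$. For the $\bmod\ 2$ classes $x$ and $y$ of degrees $2$ and $3$ we have $\bar x\bar y\neq0$, so $TC(M)\geq3$.

Consider the traceless skew-Hermitian matrices whose eigenvalues $i\theta_j$ satisfy $|\theta_j-\theta_l|<2\pi$ for all $j,l$. The exponential maps them diffeomorphically onto an open set $O\subseteq SU(3)$. Write $\log$ for the inverse map. For $Q\in O$, the matrix $\log Q$ is a polynomial in $Q$.

Let $\lambda=e^{2\pi i/3}$. The sets $O$, $\lambda O$ and $\lambda^2O$ cover $SU(3)$. Indeed, the arguments of the eigenvalues of any $Q\in SU(3)$ can be chosen in $[0,2\pi)$. Their sum is $2\pi j$ for an integer $j$, and then $\lambda^{-j}Q\in O$. Hence $M\times M$ is covered by the open sets
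\[ U_j=\{(A,B)\mid A^{-1}B\in\lambda^jO\},\qquad j=0,1,2. \]

Given $(A,B)\in U_j$, put $B'=\lambda^{-j}B\in M$. The path
\[ t\longmapsto A\exp\big(t\log(A^{-1}B')\big) \]
joins $A$ to $B'$ in $SU(3)$. It stays in $M$, because $A(A^{-1}B')^m$ is symmetric for every $m\geq0$. Continue along $\gamma_j(t)B'\gamma_j(t)^T$, where $\gamma_j$ is a fixed path in $SU(3)$ from $I$ to $\lambda^{2j}I$. This ends at $\lambda^{4j}B'=B$. We have defined a continuous motion planner on each $U_j$, so $TC(M)\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QHS}]
Homotopy spheres have $TC\leq3$, and so does the Wu manifold by Lemma~\ref{lem:Wu}. Conversely, suppose that $TC(M)\leq3$ and that $M$ is not a homotopy sphere. Then $M$ is as described in Lemma~\ref{lem:Wulike}. If $i\geq3$, then $M$ is $2$-connected and hence spin, contrary to Lemma~\ref{lem:K}. So $i=2$, and $M$ is the Wu manifold by Barden's classification.
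\end{proof}

\begin{thebibliography}{DKR}

\bibitem[AC]{AC} A.~\'Angel and H.~Colman, \emph{Equivariant topological complexities}, arXiv:1709.00642.

\bibitem[AT]{AT} S.~Araki and H.~Toda, \emph{Multiplicative structures in mod $q$ cohomology theories I, II}, Osaka J. Math. \textbf{2} (1965), 71--115, and \textbf{3} (1966), 81--120.

\bibitem[Ba]{Barden} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. \textbf{82} (1965), 365--385.

\bibitem[BK]{BK} Z.~B\l{}aszczyk and M.~Kaluba, \emph{On equivariant and invariant topological complexity of smooth $\Z/p$-spheres}, arXiv:1501.07724.

\bibitem[Br]{Bredon} G.~E.~Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem[CG]{CG} H.~Colman and M.~Grant, \emph{Equivariant topological complexity}, Algebr. Geom. Topol. \textbf{12} (2012), 2299--2316.

\bibitem[DKR]{DKR} A.~Dranishnikov, M.~Katz and Y.~Rudyak, \emph{Small values of the Lusternik--Schnirelmann category for manifolds}, Geom. Topol. \textbf{12} (2008), 1711--1727.

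\bibitem[Fa]{Farber} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem[Gi]{Giffen} C.~H.~Giffen, \emph{The generalized Smith conjecture}, Amer. J. Math. \textbf{88} (1966), 187--198.

\bibitem[Gr1]{GrantSym} M.~Grant, \emph{Symmetrized topological complexity}, arXiv:1703.07142.

\bibitem[Gr2]{GrantSurvey} M.~Grant, \emph{Equivariant topological complexities}, arXiv:2402.01540.

\bibitem[Hu]{Humphreys} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Il]{Illman} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[LM]{LM} W.~Lubawski and W.~Marzantowicz, \emph{Invariant topological complexity}, Bull. Lond. Math. Soc. \textbf{47} (2015), 101--117.

\bibitem[MS]{MS} M.~Mimura and K.~Sugata, \emph{On the Lusternik--Schnirelmann category of symmetric spaces of classical type}, Geom. Topol. Monogr. \textbf{13} (2008), arXiv:0904.0930.

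\bibitem[Pa]{Pavesic} P.~Pave\v{s}i\'c, \emph{Manifolds with small topological complexity}, arXiv:2011.13754.

\bibitem[Sc]{Schwarz} A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem[Si]{Singhof} W.~Singhof, \emph{On the Lusternik--Schnirelmann category of Lie groups}, Math. Z. \textbf{145} (1975), 111--116.

\bibitem[St]{Strickland} N.~P.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606, arXiv:math/0011122.

\end{thebibliography}

\end{document}
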